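\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\wt}{\widetilde}
\newcommand{\wl}{w^{\mathrm{long}}}
\newcommand{\ws}{w^{\mathrm{short}}}
\DeclareMathOperator{\ml}{ml}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the maximum likelihood degrees of Segre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rescaling the coordinates of a Segre product of projective spaces changes its maximum
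likelihood degree, which never exceeds the degree of the variety. We prove that when the number
of factors is larger than an absolute constant, whatever their dimensions, every integer between
$1$ and the degree is obtained in this way, even with positive rational scalings. The proof rests
on exact formulas for the Euler characteristic of multilinear hypersurfaces with assigned base locus.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bn=(n_1,\dots,n_k)$ be a \emph{format}, that is, a list of positive integers, and put
$N=|\bn|=n_1+\dots+n_k$. The Segre product $X_\bn=\P^{n_1}\times\dots\times\P^{n_k}$ has degree
\[
D(\bn)=\frac{N!}{n_1!\cdots n_k!}.
\]
A multilinear form $F$ on $X_\bn$ with all coefficients nonzero determines a \emph{scaled} Segre
embedding, in which each monomial is multiplied by its coefficient in $F$. Its \emph{maximum
likelihood degree}, or ML degree, is the number of complex critical points of the likelihood
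function for general data \cite{CHKS}. By a theorem of J.~Huh \cite[Thm.~1]{Huh}, it equals
\begin{equation}\label{eq:ml}
\ml(F)=(-1)^N\chi\big(T_\bn\setminus Z(F)\big),
\end{equation}
where $T_\bn\subset X_\bn$ is the dense torus. The two extremes are familiar. If all coefficients
are equal we have the model of $k$ independent random variables, and $\ml(F)=1$. We always have
$\ml(F)\le D(\bn)$, with equality for general $F$ \cite{ABB}. The \emph{realizability problem} asks
whether all the integers in between occur as well.

For two factors a positive answer was conjectured by C.~Am\'endola et al.\ \cite{ABB}.
O.~Clarke, S.~Ho\c sten, N.~Kushnerchuk and J.~Oldekop showed that in this case the ML degree is
a matroid invariant, and proved the conjecture for $\P^m\times\P^n$ with $m\le 3$
\cite[Thms.~1.3 and~1.4]{CHKO}. They also found other toric varieties, given by hypersimplices,
for which some values are missed. For more than two factors the ML degree is no longer determined
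by which factors of the principal $A$-determinant vanish. This was shown by Ho\c sten,
V.~Kurylenko, E.~Neuhaus and N.~Rieke, who nevertheless solved the realizability problem for
$\P^1\times\P^1\times\P^n$ \cite{HKNR}. The general theory of the strata on which
\eqref{eq:ml} is constant is developed in \cite{TW}. As far as we know, no format with four or more
factors has been settled.

With many factors a new difficulty appears. On $(\P^1)^k$ there are $k!$ values to be attained and
only $2^k$ coefficients, so one cannot descend through the values by imposing one more equation
at each step. Our main result, Theorem~\ref{thm:main}, says that all of them are attained anyway:
\emph{there is an absolute constant $k_0$ such that, for every format $\bn$ with $k\ge k_0$ entries
and every integer $1\le v\le D(\bn)$, some multilinear form with positive rational coefficients
satisfies}
\begin{equation}\label{eq:main}
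\ml(F)=v.
\end{equation}
Nothing is assumed about the dimensions $n_i$. The constant $k_0$ is effective but very large, and
we do not solve the problem for few factors. In particular, we prove nothing new about the original
two-factor conjecture.

\medskip
The paper is organized as follows. In Section~2 we recall how \eqref{eq:ml} is computed from
logarithmic differentials, and we work out the effect of a base locus lying on the boundary.

\medskip
In Section~3 we ask two slices of the tensor of coefficients to be proportional along a box of
indices. Proposition~\ref{prop:boxes} states that \emph{each box lowers the ML degree by an explicit
weight, and the weights of disjoint boxes add up}. On $(\P^1)^k$, for instance, the weights are
\begin{equation}\label{eq:cube}
(k-j)\,\frac{(k-1)!}{j!},\qquad 3\le j\le k-1,
\end{equation}
and they resemble the place values of a factorial number system. Such conditions can also be imposed
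inside certain smaller spaces of forms, built from what we call \emph{blocks}.

\medskip
Section~4 turns the weights into a number system. We prove in Proposition~\ref{prop:interval} that
\emph{if the general form coming from a block has ML degree $M$, then every integer $v$ with}
\begin{equation}\label{eq:interval}
(1-\eta)M<v\le M,\qquad \eta=\frac1{2D(n_1,\dots,n_{13})},
\end{equation}
\emph{is attained}. Here $n_1\le\dots\le n_k$, $k\ge100$, and the block is supported on a suitable
small set of factors.

\medskip
In Section~5 we construct two families of blocks and compute their numbers $M$ in closed form.
In Section~6 we show that the resulting intervals \eqref{eq:interval} cover all integers from
$D(\bn)/k$ to $D(\bn)$, and we deduce the theorem.

\section{From ML degrees to logarithmic forms}

We write $S_\bn$ for the space of multilinear forms on $X_\bn$, and we take \eqref{eq:ml} as the
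definition of $\ml(F)$ for any $F\in S_\bn$. A form is \emph{positive} if all its coefficients are
positive rational numbers. An integer is \emph{attained in format $\bn$} if it equals $\ml(F)$ for
a positive $F\in S_\bn$. If a subspace of $S_\bn$ is defined over $\Q$ and contains a positive form,
then its positive forms are Zariski dense in it. Hence the value of $\ml$ at its general element is
attained.

\begin{lemma}\label{lem:enlarge}
Let $\bn'$ be obtained from $\bn$ by lowering an entry by one, and deleting it if it becomes zero.
Every integer attained in format $\bn'$ is attained in format $\bn$.
\end{lemma}
\begin{proof}
Let $x_0,\dots,x_p$ be the coordinates of the factor in question and let $F'\in S_{\bn'}$ be
positive. If $p=1$, take $F=(x_0+x_1)F'$. The complement of $Z(F')$ gets multiplied by a line minus
three points, so $\ml(F)=\ml(F')$. If $p\ge2$, let $F$ be obtained by substituting $x_0+x_p$ for
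$x_0$ in $F'$, and normalize $x_1=1$. The fibers of the map $(\C^*)^2\to\C$,
$(x_0,x_p)\mapsto x_0+x_p$, have Euler characteristic $-1$, except for the fiber over $0$, whose
Euler characteristic is $0$. Again $\ml(F)=\ml(F')$.
\end{proof}

\begin{lemma}\label{lem:small}
Each integer $v\ge1$ is attained on $(\P^1)^v$.
\end{lemma}
\begin{proof}
In affine coordinates take $F=1+\prod_{i=1}^v(1+x_i)$ and put $w_i=1+x_i$. The zero set of $F$ in
the torus is the part of $W=\{w_1\cdots w_v=-1\}$ where all $w_i\ne1$. If we set $r$ of the $w_i$
equal to $1$ in $W$, we get a torus of dimension $v-1-r$ for $r<v$ and the empty set for $r=v$. By
inclusion-exclusion the zero set has Euler characteristic $(-1)^{v-1}v$, and so $\ml(F)=v$.
\end{proof}

Let $Y$ be a smooth projective variety and $\Delta$ a divisor with simple normal crossings. We
abbreviate $c(Y,\Delta)=c(\Omega^1_Y(\log\Delta))$. We use the same letter for a line bundle, its
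first Chern class and their pullbacks. If $G$ is a smooth divisor and $\Delta+G$ has simple normal
crossings, the residue sequence gives
\begin{equation}\label{eq:residue}
c(Y,\Delta+G)=c(Y,\Delta)/(1-G).
\end{equation}
The logarithmic Gauss--Bonnet theorem \cite{No} states that
$\int_Yc(Y,\Delta)=(-1)^{\dim Y}\chi(Y\setminus\Delta)$. By Bertini's theorem it follows that, for a
general element $F$ of a base point free space of sections of a line bundle $L$,
\begin{equation}\label{eq:GB}
(-1)^{\dim Y}\chi\big(Y\setminus(\Delta\cup Z(F))\big)=\int_Y\frac{c(Y,\Delta)}{1-L}.
\end{equation}
This way of computing ML degrees goes back to \cite{CHKS}. We shall use two more standard facts.
The sheaf $\Omega^1_Y(\log\Delta)$ is trivial for a toric variety with its boundary. And if we blow
up an intersection of components of $\Delta$, it pulls back to the logarithmic cotangent sheaf of
the reduced preimage of $\Delta$.

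\begin{lemma}\label{lem:blowup}
Let $Z_1,\dots,Z_r\subset Y$ be disjoint smooth subvarieties. Assume that for each $i$ there is a
smooth divisor $G_i$, with $\Ocal(G_i)|_{Z_i}$ trivial, such that near $Z_i$ the divisor
$\Delta+G_i$ has simple normal crossings and $Z_i$ is the intersection of $G_i$ with one or more
components of $\Delta$. Let $\pi\colon\wt Y\to Y$ be the blow-up of $\bigcup Z_i$, with exceptional
divisor $E$, and let $\wt\Delta$ be the reduced preimage of $\Delta$. Then
$c(\wt Y,\wt\Delta)=(1+E)\,c(Y,\Delta)$, and for any line bundle $L$ on $Y$,
\begin{equation}\label{eq:drop}
\int_Y\frac{c(Y,\Delta)}{1-L}-\int_{\wt Y}\frac{c(\wt Y,\wt\Delta)}{1-L+E}
=\sum_i\int_{Z_i}\frac{c(Y,\Delta)\,L}{(1-L)\prod_\nu(1-L+\nu)},
\end{equation}
where $\nu$ runs over the Chern roots of the normal bundle of $Z_i$.
\end{lemma}
\begin{proof}
The natural injection $\pi^*\Omega^1_Y(\log\Delta)\to\Omega^1_{\wt Y}(\log\wt\Delta)$ is an
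isomorphism away from $E$. Near the part $E_i$ of $E$ lying over $Z_i$ we have
\[
\pi^*\Omega^1_Y(\log(\Delta+G_i))=\Omega^1_{\wt Y}(\log(\wt\Delta+\wt G_i)),
\]
where $\wt G_i=\pi^*G_i-E_i$ is the strict transform. Compare the residue sequences along $G_i$
and $\wt G_i$. By the snake lemma, the cokernel of our injection along $E_i$ is the kernel of
$\Ocal_{\wt G_i+E_i}\to\Ocal_{\wt G_i}$, that is,
$\Ocal_{E_i}(-\wt G_i)\cong\Ocal_{E_i}(E_i)$. Since $c(\Ocal_E(E))=1+E$, the first assertion
follows. For the second one, note that
\[
\frac1{1-L}-\frac{1+E}{1-L+E}=\frac{L}{1-L}\cdot\frac{E}{1-L+E}.
\]
The class $E_i/(1+E_i)$ pushes forward to the Segre class $[Z_i]/\prod_\nu(1+\nu)$
\cite[Cor.~4.2.2]{Fu}. By homogeneity and the projection formula, $E_i/(1-L+E_i)$ pushes forward
to $[Z_i]/\prod_\nu(1-L+\nu)$.
\end{proof}

\section{Forms with proportional slices}

We split the entries of $\bn$ into two lists $\bfm$ and $\bp=(p_1,\dots,p_l)$, and we put
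$N_0=|\bfm|$ and $P=|\bp|$. The factors in $\bfm$ will serve for a rough adjustment of the ML degree,
and those in $\bp$ for the exact one.

A \emph{block} of format $\bfm$ consists of a subspace $V\subset S_\bfm$, defined over $\Q$ and
containing a positive form, together with a smooth projective compactification $Y$ of a dense open
set $U\subset T_\bfm$ whose boundary $\Delta=Y\setminus U$ has simple normal crossings. We require
the following.
\begin{enumerate}
\item[(B1)] $V$ has no base points in $U$, and the map it defines extends to a morphism on $Y$. So
$V$ is a base point free space of sections of a line bundle $L_0$ on $Y$.
\item[(B2)] For every $\bp$ and every $F\in V\otimes S_\bp$, the complement of $Z(F)$ in
$(T_\bfm\setminus U)\times T_\bp$ has Euler characteristic zero.
\item[(B3)] There is a point $o\in Y$, lying on $N_0$ components of $\Delta$, such that the sections
in $V$ vanishing at $o$ generate the ideal sheaf of $o$ on $Y$. They form a subspace defined
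over~$\Q$.
\item[(B4)] The integers $\varphi_i=\int_Y c(Y,\Delta)/(1-L_0)^{i+1}$ satisfy
$0<\varphi_0\le\varphi_1\le\cdots$.
\end{enumerate}
We allow the \emph{empty block}, for which $Y$ is a point and all $\varphi_i=1$.

Endow $Y\times X_\bp$ with the boundary complementary to $U\times T_\bp$. Its logarithmic Chern class
is the pullback of $c(Y,\Delta)$. Let $h_i$ be the hyperplane class of $\P^{p_i}$ and put
$L=L_0+h_1+\dots+h_l$. By (B1), (B2) and \eqref{eq:GB}, the general element of $V\otimes S_\bp$ has
ML degree
\begin{equation}\label{eq:M}
M=\int_{Y\times X_\bp}\frac{c(Y,\Delta)}{1-L}=D(\bp)\,\varphi_P .
\end{equation}
In particular $M\le D(\bn)$.

Let $I=\prod_{i=2}^l\{0,\dots,p_i\}$. For $3\le j\le l$ and $0\le b\le p_j$, a \emph{box of type
$(j,b)$} is a subset of $I$ of the form
\[
\{\iota_2\}\times\dots\times\{\iota_{j-1}\}\times\Lambda\times\prod_{i>j}\{0,\dots,p_i\},
\qquad \#\Lambda=b+1 .
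\]
We call $(\iota_2,\dots,\iota_{j-1})$ its \emph{prefix}. Each box will be declared to be either
\emph{long} or \emph{short}. Put
\[
\lambda_j=p_1+\dots+p_{j-1},\qquad \rho_j=p_{j+1}+\dots+p_l,\qquad D_j=D(p_{j+1},\dots,p_l),
\]
with $D_l=1$. The \emph{weight} of a box of type $(j,b)$ is
\begin{equation}\label{eq:weight}
w(j,b)=\binom{\lambda+b}{b}A-\binom{\lambda+b-1}{b}A',
\end{equation}
where
\[
(\lambda,A,A')=
\begin{cases}
\big(\lambda_j,\ D_j\binom{P}{\rho_j}\varphi_P,\ D_j\binom{P-1}{\rho_j}\varphi_{P-1}\big)
 &\text{for a long box,}\\[2mm]
\big(\lambda_j+N_0,\ D_j\binom{N}{\rho_j},\ D_j\binom{N-1}{\rho_j}\big)&\text{for a short box.}
\end{cases}
\]
We write $\wl$ and $\ws$ when the two cases have to be told apart.

\begin{proposition}\label{prop:boxes}
Given a block and a family of pairwise disjoint boxes, long or short, with weights $w_1,\dots,w_r$,
the integer $M-w_1-\dots-w_r$ is attained in format $\bn$.
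\end{proposition}
\begin{proof}
Let $x_0,\dots,x_{p_1}$ be the coordinates of $\P^{p_1}$, and let $u^\iota$, $\iota\in I$, be the
multilinear monomials on $\P^{p_2}\times\dots\times\P^{p_l}$. For a box $B$, the monomials $u^\iota$
with $\iota\notin B$ generate the ideal sheaf of a product $X_B$ of coordinate subspaces. Assign
distinct positive rational numbers $a_B$ to the boxes of the family, and put
$q_B=(a_B:-1:0:\dots:0)\in\P^{p_1}$. Set
\[
C_B=Y\times\{q_B\}\ \text{ if $B$ is long},\qquad C_B=\{(o,q_B)\}\ \text{ if $B$ is short}.
\]
These subvarieties of $Y\times\P^{p_1}$ are pairwise disjoint. Hence so are the subvarieties
$Z_B=C_B\times X_B$ of $Y\times X_\bp$.

Write the elements of $V\otimes S_\bp$ as $F=\sum_\iota F_\iota u^\iota$, with
$F_\iota\in V\otimes\langle x_0,\dots,x_{p_1}\rangle$. Let $\mathcal V$ be the subspace where
$F_\iota$ vanishes on $C_B$ whenever $\iota\in B$. It is defined over $\Q$. It also contains a
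positive form: take a positive $f\in V$ and put $F_\iota=f\cdot(x_0+a x_1+x_2+\dots+x_{p_1})$, with
$a=a_B$ if $\iota\in B$ and $a=1$ if $\iota$ lies in no box.

By (B1) and (B3), the sections in $V\otimes\langle x_0,\dots,x_{p_1}\rangle$ that vanish on $C_B$
generate its ideal sheaf $\Jcal_B$. So the base ideal of $\mathcal V$ is
$\sum_\iota\Jcal_\iota u^\iota$, where $\Jcal_\iota=\Jcal_B$ for $\iota\in B$ and $\Jcal_\iota$ is
the unit ideal for the remaining $\iota$. Away from the $C_B$ this is the unit ideal. Over a
neighborhood of $C_B$ we have $\Jcal_\iota=(1)$ for all $\iota\notin B$, and the $u^\iota$ have no
common zero. There the base ideal is $\Jcal_B+(u^\iota:\iota\notin B)$, which is the ideal of $Z_B$.

Therefore $\mathcal V$ becomes a base point free space of sections of $L-E$ on the blow-up of
$\bigcup Z_B$. Each $Z_B$ is cut out by boundary components and by the divisor $\{x_0+a_Bx_1=0\}$,
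whose line bundle is trivial on $Z_B$. Thus Lemma~\ref{lem:blowup} applies, and the blow-up does not
change $U\times T_\bp$. By (B2) and \eqref{eq:GB}, the general element of $\mathcal V$ has ML degree
$M$ minus the right-hand side of \eqref{eq:drop}. It remains to identify the term of $Z_B$ with the
weight of $B$.

Let $B$ have type $(j,b)$. The normal bundle of $Z_B$ is
$\Ocal^{\oplus\lambda}\oplus\Ocal(h_j)^{\oplus(p_j-b)}$. On $Z_B$ we have $1-L=\tau-h_j$, where
$\tau=1-L_0-h_{j+1}-\dots-h_l$. So the integrand is
\[
c(Y,\Delta)\,\big((\tau-h_j)^{-\lambda-1}-(\tau-h_j)^{-\lambda}\big)\,\tau^{\,b-p_j}.
\]
Integration over the factor $\P^b$ extracts the coefficient of $h_j^b$, which is
\[
c(Y,\Delta)\left(\binom{\lambda+b}{b}\tau^{-\lambda-p_j-1}
-\binom{\lambda+b-1}{b}\tau^{-\lambda-p_j}\right).
\]
For a long box, the integral of $c(Y,\Delta)\tau^{-s-1}$ over $Y\times\prod_{i>j}\P^{p_i}$ is
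$D_j\binom{s+\rho_j}{\rho_j}\varphi_{s+\rho_j}$, and $\lambda+p_j+\rho_j=P$. For a short box, $Y$ is
replaced by a point, the integral is $D_j\binom{s+\rho_j}{\rho_j}$, and $\lambda+p_j+\rho_j=N$. In
both cases we obtain \eqref{eq:weight}.
\end{proof}

For $3\le j<l$, a box of type $(j,0)$ is the same thing as a box of type $(j+1,p_{j+1})$. By the
proof above, the weight depends only on $Z_B$. So for either kind of box,
\begin{equation}\label{eq:chain}
w(j,0)=w(j+1,p_{j+1}).
\end{equation}

\begin{example}
For the empty block and $\bp=(1,\dots,1)$, the weights $w(j,0)$ are the numbers \eqref{eq:cube}.
The last one, $w(k-1,0)=1$, corresponds to the vanishing of a $2\times2$ minor of the tensor of
coefficients. Vanishing minors of this kind are studied in \cite{CHKO,HKNR}.
\end{example}

\section{Intervals of ML degrees}

We now expand an integer in terms of the weights. There must be room in $I$ for the corresponding
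boxes, and the next lemma bounds the room required.

\begin{lemma}\label{lem:greedy}
Let $\lambda\ge1$ and $0\le b_0\le p$. Let $w_{b_0},\dots,w_p$ be positive integers with
\begin{equation}\label{eq:ratio}
w_{b+1}\le\Big(1+\frac{3\lambda}{b+1}\Big)w_b\qquad(b_0\le b<p).
\end{equation}
Every integer $0\le r<w_p$ can be written as $r=r'+\sum_{b=b_0}^{p-1}\delta_bw_b$, with integers
$\delta_b\ge0$ and $0\le r'<w_{b_0}$, in such a way that $\sum(b+1)\delta_b\le15\lambda p$.
\end{lemma}
\begin{proof}
Put $\mu=3\lambda$ and $r_p=r$. Divide successively: $r_{b+1}=\delta_bw_b+r_b$ with $0\le r_b<w_b$.
Then $\delta_b<1+\mu/(b+1)$. An index with $b+1\le2\mu$ has $(b+1)\delta_b\le3\mu$, so these
indices contribute at most $3\mu p$ to the sum.

If $b+1>2\mu$ and $\delta_b\neq0$, then $r_{b+1}<\frac32w_b$, so $\delta_b=1$ and $r_b<w_b/2$. Let
$b'<b$ be consecutive indices of this second kind. Then $w_{b'}\le r_b<w_b/2$, while
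\eqref{eq:ratio} gives $w_b\le w_{b'}\exp(\mu(b-b')/(b'+1))$. Hence
\[
b'+1<\mu(b-b')/\log2<\tfrac32\mu(b-b').
\]
The largest index of the second kind contributes at most $p$, and by telescoping the others
contribute at most $\frac32\mu p$. The total is at most $(1+\frac92\mu)p\le15\lambda p$.
\end{proof}

From now on $n_1\le\dots\le n_k$, $k\ge100$ and $J=\lfloor7k/10\rfloor$. The splitting of $\bn$ into
$\bfm$ and $\bp$ is \emph{admissible} if $\bfm$ consists of at most $k/10$ of the entries
$n_{14},\dots,n_J$, and $\bp$ lists the other entries in nondecreasing order. In that case
$l\ge9k/10$, we have $p_i=n_i$ for $i\le13$, and no entry of $\bfm$ exceeds $p_J$.

\begin{proposition}\label{prop:interval}
Take an admissible splitting and a block of format $\bfm$. Let $M$ be given by \eqref{eq:M} and let
$\eta=1/(2D(n_1,\dots,n_{13}))$. Then every integer $v$ with $(1-\eta)M<v\le M$ is attained in
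format $\bn$.
\end{proposition}
\begin{proof}
First we check that the weights satisfy \eqref{eq:ratio}. Fix $j$ and a kind of box. By (B4),
\begin{equation}\label{eq:AA}
A\ge A-A'\ge\frac{\rho_j}{\lambda+p_j+\rho_j}\,A .
\end{equation}
We have $w(j,0)=A-A'$ and, for $b\ge1$,
\[
w(j,b)=\binom{\lambda+b-1}{b}(A-A')+\binom{\lambda+b-1}{b-1}A>0.
\]
When $b\ge1$ is replaced by $b+1$, both binomial coefficients grow by a factor at most
$1+\lambda/b$. This gives \eqref{eq:ratio} for $b\ge1$. If $j<l$, then $\rho_j\ge p_j\ge1$. So
$w(j,0)>0$ and $w(j,1)/w(j,0)=\lambda+A/(A-A')\le2\lambda+2$, which gives \eqref{eq:ratio} for
$b=0$ too. Note also that $\ws(l,1)=1$.

\smallskip
Next we expand $r=M-v$, which satisfies $0\le r<\eta M$. The number $A$ equals $M/D(p_1,\dots,p_j)$
for long boxes and $D(\bn)/D(\bfm,p_1,\dots,p_j)$ for short ones. As $\rho_{13}\ge P/2$, we get from
\eqref{eq:AA} that $r<\wl(13,0)$. In view of \eqref{eq:chain}, we may apply Lemma~\ref{lem:greedy}
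with $b_0=0$ to the long weights of the levels $j=14,\dots,l-1$ in succession. We are left with a
remainder
\[
r'<\wl(l-1,0)\le\frac{D(\bn)}{D(p_1,\dots,p_{l-1})}.
\]
The function $D$ does not decrease when an entry is enlarged or appended. The list $\bfm$ has at
most $k/10\le l-2-J$ entries, none larger than $p_J$. Hence
\[
D(p_1,\dots,p_{l-1})\ge(l-1)\,D(p_1,\dots,p_{l-2})\ge5\,D(\bfm,p_1,\dots,p_J).
\]
Moreover $\rho_J$ is the sum of the $l-J\ge k/5$ largest entries of $\bn$, so $\rho_J\ge N/5$. By
\eqref{eq:AA} we conclude that $r'<\ws(J,0)$. We now apply Lemma~\ref{lem:greedy} to the short
weights of the levels $j=J+1,\dots,l$, with $b_0=0$ for $j<l$ and $b_0=1$ for $j=l$. The last
remainder is less than $1$, hence zero. So $r$ is a sum of weights, and for each level and kind the
sizes $b+1$ add up to at most $15\lambda p_j$.

\smallskip
Finally we place the boxes. For each level and kind, sort them into groups of total size at most
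$p_j+1$, merging two groups whenever possible. All groups but one are then more than half full, so
there are at most $30\lambda+1\le31\lambda$ groups. The boxes of a group will have a common prefix
and disjoint sets $\Lambda$. The elements of $I$ with a given prefix $(\iota_2,\dots,\iota_{j-1})$
form a \emph{cylinder}, whose density in $I$ is at most $2^{3-j}/p_{j-1}$. For long boxes
$\lambda\le(j-1)p_{j-1}$, and for short boxes of level $j>J$ we have $\lambda\le kp_{j-1}$. So the
cylinders we need have total density at most
\[
31\sum_{j\ge14}(j-1)2^{3-j}+31k\sum_{j>J}2^{3-j}=\frac{434}{1024}+31k\,2^{3-J}<1 .
\]
Choose them in order of increasing $j$, as in the proof of Kraft's inequality. At each step the
part of $I$ already used is a proper subset and a union of cylinders of the current level, so a
free cylinder exists. The boxes obtained are pairwise disjoint, and Proposition~\ref{prop:boxes}
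shows that $M-r=v$ is attained.
\end{proof}

\section{Two families of blocks}

The first family is meant for formats in which many factors are lines.

\begin{proposition}\label{prop:lines}
Let $s\ge3$, $g\ge0$ and $\varepsilon=1/s!$. If $\bfm$ consists of $gs$ entries equal to $1$, there
is a block of format $\bfm$ with
\begin{equation}\label{eq:lines}
M=D(\bn)\sum_{u=0}^g\binom gu(1-\varepsilon)^{g-u}(s\varepsilon)^u\,\frac{(N-u)!}{N!}.
\end{equation}
\end{proposition}
\begin{proof}
Use affine coordinates $x_1,\dots,x_s$ on $(\P^1)^s$, and let $H=\Ocal(1,\dots,1)$. Let $V_1$ be the
space of forms vanishing at $q=(-1,0,\dots,0)$. It contains the positive form $\prod(1+x_i)$. On the
blow-up $Y_1$ of $q$ it is a base point free space of sections of $H-E$. By Lemma~\ref{lem:blowup},
the complement of the torus in $Y_1$ has logarithmic Chern class $1+E$.

The space $V_1$ contains $x_1\cdots x_s$ and all the monomials $x_1\cdots x_s/x_i$. The first one
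vanishes at $q$ to order $s-1\ge2$, so as a section of $H-E$ it is nonzero exactly on the chart with
coordinates $1/x_1,\dots,1/x_s$. These coordinates are ratios of our sections. Thus the
scheme-theoretic fiber through $(\infty,\dots,\infty)$ of the morphism given by $V_1$ is that point.

Take $V=V_1^{\otimes g}$, $Y=Y_1^g$ and $U=T_\bfm$. Then (B1), (B2) and (B3) hold. Since
$(H-E)^s=s!-1$ and $E\cdot(H-E)^{s-1}=1$, the multinomial theorem gives
\[
\int_Yc(Y,\Delta)\,L_0^{gs-u}=\binom gu(1-\varepsilon)^{g-u}(s\varepsilon)^u\,(gs-u)!
\]
for $0\le u\le g$, and the integral vanishes for larger $u$. Therefore
\[
\varphi_i=\sum_{u=0}^g\binom gu(1-\varepsilon)^{g-u}(s\varepsilon)^u\,\frac{(gs-u+i)!}{i!}.
\]
This proves (B4). As $D(\bp)/P!=D(\bn)/N!$, it also gives \eqref{eq:lines}.
\end{proof}

In the second family we bound the ranks of the slices along a factor $\P^d$, each slice being
regarded as a matrix.

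\begin{proposition}\label{prop:ranks}
Let $\bfm=(d,\bq)$, with $Q=|\bq|\ge1$, and let $1\le c_1,\dots,c_d\le Q+1$ be integers. There is a
block of format $\bfm$ with
\begin{equation}\label{eq:ranks}
M=\sum_\alpha\theta(\alpha_0+\dots+\alpha_d),\qquad
\theta(a)=D(\bq)D(\bp)\binom{Q+d}{a+d}\binom{P+d}{a+d}.
\end{equation}
The sum runs over all $\alpha=(\alpha_0,\dots,\alpha_d)\in\N^{d+1}$ with $\alpha_j<c_j$ for
$j=1,\dots,d$, where $\N=\{0,1,2,\dots\}$.
\end{proposition}
\begin{proof}
Choose general positive forms $f_{ja}\in S_\bq$, for $1\le j\le d$ and $1\le a\le c_j$. Their zero
sets and the toric boundary of $X_\bq$ have simple normal crossings. With $z_0,\dots,z_d$ the
coordinates of $\P^d$, let $V$ be spanned by $z_0S_\bq$ and all the $z_jf_{ja}$. It is defined over
$\Q$ and contains a positive form.

Let $W\to X_\bq$ be the successive blow-up of the transversal subvarieties
$Z_j=\bigcap_aZ(f_{ja})$, and let $E_j$ be the preimage of $Z_j$. Write $H=\Ocal(1,\dots,1)$,
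$G_0=H$ and $G_j=H-E_j$. For fixed $j$, the strict transforms of the $Z(f_{ja})$ have class $G_j$
and no common point. Let $Y\to W$ be the projective bundle of rank one quotients of
$\bigoplus_{j=0}^d\Ocal(G_j)$, with tautological class $L_0$. It compactifies
\[
U=(\C^*)^d\times\Big(T_\bq\setminus\bigcup Z_j\Big)
\]
with simple normal crossings boundary. The $z_j$ are sections of $L_0-G_j$ with no common zero, so
(B1) holds. Over $Z_j$ the elements of $V\otimes S_\bp$ do not depend on $z_j$. Hence the set in
(B2) is a disjoint union of locally closed sets having $\C^*$ as a factor, and (B2) holds. For (B3)
let $o$ be the point $z_1=\dots=z_d=0$ over a torus-fixed point $x$ of $X_\bq$, which lies on no
$Z_j$. The sections vanishing at $o$ generate $(z_1,\dots,z_d)+z_0\mathfrak m_x$, and this is the
ideal of $o$.

Let $\Delta_W$ be the complement of $T_\bq\setminus\bigcup Z_j$ in $W$. The relative logarithmic
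cotangent sheaf of $Y\to W$ is trivial, so $c(Y,\Delta)=c(W,\Delta_W)$. If we add all the $Z(f_{ja})$
to the boundary of $X_\bq$, the centers we blow up are intersections of boundary components. So
\eqref{eq:residue} yields
\[
c(W,\Delta_W)=\prod_{j=1}^d\frac{(1-G_j)^{c_j}}{(1-H)^{c_j}};
\]
compare \cite{Al}. Let $y$ be an indeterminate. The class $1/(1-y-L_0)$ pushes forward to
$\prod_{j=0}^d1/(1-y-G_j)$ on $W$, whence
\[
\sum_i\varphi_iy^i=\int_W\frac1{1-y-H}\prod_{j=1}^d\frac{(1-G_j)^{c_j}}{(1-H)^{c_j}(1-y-G_j)} .
\]
Since $G_j^{c_j}=0$, we may replace $(1-G_j)^{c_j}/(1-y-G_j)$ by
\[
\frac{(1-G_j)^{c_j}-\big(yG_j/(1-y)\big)^{c_j}}{1-y-G_j}.
\]
The numerator vanishes for $G_j=1-y$, so this is a polynomial in $G_j$ of degree less than $c_j$.
If $a_j<c_j$ for all $j$, then $\prod G_j^{a_j}$ is represented by an intersection of strict
transforms of the $Z(f_{ja})$. This intersection maps birationally onto the corresponding one in
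$X_\bq$, of class $H^{\sum a_j}$. So after the replacement we may put $G_j=H$ and integrate over
$X_\bq$.

Set $\sigma=yH/((1-y)(1-H))$, so that $1-y-H=(1-y)(1-H)(1-\sigma)$. We obtain
\[
\sum_i\varphi_iy^i=\int_{X_\bq}\frac{\prod_{j=1}^d(1-\sigma^{c_j})}{(1-y-H)^{d+1}}
=\int_{X_\bq}\sum_\alpha\frac{\sigma^{|\alpha|}}{(1-y)^{d+1}(1-H)^{d+1}},
\]
with $\alpha$ as in the statement and $|\alpha|=\alpha_0+\dots+\alpha_d$. Extracting the
coefficient of $H^Qy^i$ gives
\[
\varphi_i=D(\bq)\sum_\alpha\binom{Q+d}{|\alpha|+d}\binom{i+d}{|\alpha|+d}.
\]
Both (B4) and \eqref{eq:ranks} follow.
\end{proof}

\begin{remark}\label{rmk:full}
Since $\theta(a)=0$ for $a>Q$, the value $c_j=Q+1$ imposes no restriction in \eqref{eq:ranks}. If
all the $c_j$ have this value, then
\[
M=\sum_{a\ge0}\binom{a+d}{d}\theta(a)=D(\bq)D(\bp)\binom{Q+d}{d}\binom{N}{P}=D(\bn),
\]
by the identity $\binom{a+d}d\binom{Q+d}{a+d}=\binom{Q+d}d\binom Qa$ and Vandermonde's formula.
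\end{remark}

\section{Realizability}

\begin{proposition}\label{prop:top}
There is an absolute constant $k_1$ such that, if $\bn$ has $k\ge k_1$ entries, every integer $v$
with $D(\bn)/k\le v\le D(\bn)$ is attained in format $\bn$.
\end{proposition}
\begin{proof}
Order the entries increasingly. Put $D=D(\bn)$, $d=n_{\lceil k/2\rceil}$ and $\Gamma=13^{13}$. Then
\[
\eta=\frac1{2D(n_1,\dots,n_{13})}\ge\frac1{2\Gamma^d}.
\]
By Proposition~\ref{prop:interval}, it suffices to find an admissible splitting and a block with
$(1-\eta)M<v\le M$. All the lower bounds imposed on $k$ below are absolute.

\medskip
\emph{Suppose first that $d=1$.} Fix $s$ with $s!\ge2\Gamma$, so that $\varepsilon=1/s!\le\eta$.
For $0\le g\le g_0=\lfloor k/(10s)\rfloor$, take $\bfm=(n_{14},\dots,n_{13+gs})$. The splitting is
admissible and all entries of $\bfm$ equal $1$. Let $M_g$ be the number \eqref{eq:lines}. Then
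$M_0=D$, and a termwise comparison gives $M_{g+1}\ge(1-\varepsilon)M_g$. For $u\le g_0$ we have
$(N-u)!/N!\le(2/N)^u$. Since $N\ge k$, for $k$ large
\[
M_{g_0}\le D\,(1-\varepsilon+2s\varepsilon/N)^{g_0}\le D\,(1-\varepsilon/2)^{g_0}<D/k .
\]
So there is $g<g_0$ with $M_g\ge v>M_{g+1}\ge(1-\eta)M_g$, as required.

\medskip
\emph{Suppose now that $d\ge2$.} Let $t=\lfloor k/10\rfloor$, and let $\bfm=(d,\bq)$ consist of the
$t$ consecutive entries starting at position $\lceil k/2\rceil$. The splitting is admissible, and
$P\ge Q\ge(t-1)d$. We use Proposition~\ref{prop:ranks} and choose the $c_j$ one at a time.

We need two estimates for $\theta$. Let $\Theta=\sum_{a\ge0}\theta(a)$. With the hypergeometric
weights $\binom{Q+d}x\binom{P+d}x$, the variable $x\ge0$ has mean
\[
\frac{(Q+d)(P+d)}{Q+P+2d}\ge\frac{Q+d}2\ge\frac{td}2 .
\]
Discarding the values $x<d$ can only increase the mean. So the mean of $(a+d)/d$ with respect to
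$\theta$ is at least $t/2$. Now $\binom{a+d}d\ge((a+d)/d)^d$, and
$\binom{a+d}d=\binom{a+d-1}{d-1}\cdot\frac{a+d}d$ is a product of two nondecreasing functions of
$a$. By Remark~\ref{rmk:full}, Jensen's inequality and Chebyshev's sum inequality give,
respectively,
\begin{equation}\label{eq:theta}
\Theta\le\Big(\frac2t\Big)^dD,\qquad\sum_{a\ge0}\binom{a+d-1}{d-1}\theta(a)\le\frac{2D}t .
\end{equation}

Start with all $c_j=Q+1$, so that $M-v$ equals $r_0=D-v\ge0$. Assume that $c_1,\dots,c_{j-1}$ have
been chosen, the others being still $Q+1$, and that the current value of $M-v$ is $r_{j-1}\ge0$.
Let $\nu(b)$ be the number of tuples $(\alpha_i)_{i\ne j}\in\N^d$ with sum $b$ and with
$\alpha_i<c_i$ for $1\le i<j$. Put $\bar\nu(b)=\nu(0)+\dots+\nu(b)$. The terms of \eqref{eq:ranks}
with $\alpha_j=c$, and those with $\alpha_j\ge c$, add up respectively to
\[
u(c)=\sum_{b\ge0}\nu(b)\,\theta(b+c),\qquad R(c)=\sum_{b\ge0}\bar\nu(b)\,\theta(b+c).
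\]
We have $R(0)=v+r_{j-1}>r_{j-1}$ and $R(Q+1)=0$. Let $c_j$ be the least $c$ with $R(c)\le r_{j-1}$.
Then $1\le c_j\le Q+1$, and the new value of $M-v$ is
\begin{equation}\label{eq:step}
r_j=r_{j-1}-R(c_j),\qquad 0\le r_j<u(c_j-1).
\end{equation}
Since $\nu(b)\le\binom{b+d-1}{d-1}$, the second inequality in \eqref{eq:theta} shows that
$r_1\le2D/t$.

To see that the $r_j$ decrease quickly, note that the set of tuples counted by $\nu$ is stable
under lowering a positive coordinate by one. Count the pairs formed by a tuple of sum $b$ and one of
its coordinates, with the value of that coordinate as multiplicity. Lowering that coordinate, we get
$b\,\nu(b)\le(b-1+d)\,\nu(b-1)$. Equivalently,
$(b+d)\nu(b)-(b-1+d)\nu(b-1)\le d\,\nu(b)$. Summing over $b$ gives
\[
(b+d)\,\nu(b)\le d\,\bar\nu(b).
\]
Let $K=(20\Gamma)^2$. For $b\ge Kd$ we deduce $\nu(b)\le\bar\nu(b)/(K+1)$. For $b<Kd$ we have
$\nu(b)\le\binom{(K+1)d}{d}\le(5K)^d$. Together with the first inequality in \eqref{eq:theta}, this
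yields
\[
u(c)\le\frac{R(c)}{K+1}+\xi D,\qquad\text{where }\xi=\Big(\frac{10K}t\Big)^d .
\]
For $c=c_j-1$ we have $R(c)=R(c_j)+u(c)\le r_{j-1}+u(c)$. Hence \eqref{eq:step} gives
$r_j\le r_{j-1}/K+2\xi D$, and therefore
\[
r_d\le\frac{2D}{tK^{d-1}}+4\xi D .
\]
We now use $t\ge k/20$, $v\ge D/k$ and $d-1\ge d/2$. If $\sqrt k\ge4000K\Gamma$, then
\[
\frac{r_d}v\le\frac{40}{K^{d/2}}+4\Big(\frac{200K}{\sqrt k}\Big)^d
\le\frac{44}{(20\Gamma)^d}<\frac1{2\Gamma^d}\le\eta .
\]
So the block given by $c_1,\dots,c_d$ has $0\le M-v<\eta v\le\eta M$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, let
$n_1,\dots,n_k$ be any positive integers, and let $1\le v\le D(n_1,\dots,n_k)$ be an integer. Then
some scaling of the Segre product $\P^{n_1}\times\dots\times\P^{n_k}$ by positive rational numbers
has maximum likelihood degree $v$.
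\end{theorem}
\begin{proof}
Take $k_0=k_1!$, with $k_1$ as in Proposition~\ref{prop:top}. If $v\le k_0$, then $v\le k$, and $v$
is attained by Lemmas~\ref{lem:small} and~\ref{lem:enlarge}.

Let $v>k_0$. Consider the formats obtained from $\bn$ by lowering and deleting entries which have
at least $k_1$ entries and degree at least $v$. Choose among them a format $\bn'$ with $|\bn'|$
minimal, and let $k'$ be its number of entries. As $D(\bn')>k_1!$, it is not the format of
$(\P^1)^{k_1}$. So the format $\bn''$ obtained by lowering a largest entry of $\bn'$ by one still has
at least $k_1$ entries. By minimality,
\[
v>D(\bn'')=\frac{\max_in'_i}{|\bn'|}\,D(\bn')\ge\frac{D(\bn')}{k'} .
\]
By Proposition~\ref{prop:top}, $v$ is attained in format $\bn'$. By Lemma~\ref{lem:enlarge}, it is
attained in format~$\bn$.
\end{proof}

\begin{example}
For $k\ge k_0$, the model of $k$ independent binary random variables has positive scalings of each
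ML degree $1,2,\dots,k!$. Equivalently, each of these integers is, up to the sign $(-1)^{k-1}$, the
Euler characteristic of a hypersurface of $(\C^*)^k$ whose Newton polytope is the unit cube.
\end{example}

\begin{remark}
The number of factors is used to find room for the boxes in Section~4, to make the steps in
Proposition~\ref{prop:top} small, and to reach the smallest values through Lemma~\ref{lem:small}.
We have made no attempt to optimize $k_0$. We do not know whether the theorem holds for all $k\ge2$.
\end{remark}

\begin{thebibliography}{HKNR}

\bibitem[Al]{Al}
P.~Aluffi, \emph{Chern classes of blow-ups}, Math. Proc. Cambridge Philos. Soc. \textbf{148}
(2010), 227--242.

\bibitem[ABB+]{ABB}
C.~Am\'endola, N.~Bliss, I.~Burke, C.~R.~Gibbons, M.~Helmer, S.~Ho\c sten, E.~D.~Nash,
J.~I.~Rodriguez and D.~Smolkin, \emph{The maximum likelihood degree of toric varieties},
J. Symbolic Comput. \textbf{92} (2019), 222--242.

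\bibitem[CHKS]{CHKS}
F.~Catanese, S.~Ho\c sten, A.~Khetan and B.~Sturmfels, \emph{The maximum likelihood degree},
Amer. J. Math. \textbf{128} (2006), 671--697.

\bibitem[CHKO]{CHKO}
O.~Clarke, S.~Ho\c sten, N.~Kushnerchuk and J.~Oldekop, \emph{Matroid stratification of ML degrees
of independence models}, arXiv:2312.10010.

\bibitem[Fu]{Fu}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HKNR]{HKNR}
S.~Ho\c sten, V.~Kurylenko, E.~Neuhaus and N.~Rieke, \emph{The Euler stratification for
$\P^1\times\P^1\times\P^n$}, arXiv:2603.19184.

\bibitem[Huh]{Huh}
J.~Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149}
(2013), 1245--1266.

\bibitem[No]{No}
Y.~Norimatsu, \emph{Kodaira vanishing theorem and Chern classes for $\partial$-manifolds},
Proc. Japan Acad. Ser. A \textbf{54} (1978), 107--108.

\bibitem[TW]{TW}
S.~Telen and M.~Wiesmann, \emph{Euler stratifications of hypersurface families}, arXiv:2407.18176.

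\end{thebibliography}

\end{document}
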